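\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Generalized Burgers equations with one scalar control]{Global null-controllability of generalized Burgers equations by a single scalar force, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\de_ty+\de_xf(y)=\eps\de_x^2y+u(t)$ on an interval, with Dirichlet conditions at both ends and a control that depends only on time. For $f(y)=|y|^{\gamma-1}y$ with $\gamma>1$, and for $f(y)=|y|^\gamma$ with $1<\gamma\ne2$, we prove that every bounded state can be driven exactly to rest in arbitrarily short time. We give upper and lower bounds of the same order on the primitive of the control, independent of $\eps$. This settles the range $1<\gamma\le3/2$ left open by Robin, and removes the boundary control he used for $\gamma>3/2$. For the quadratic flux, where Marbach found an obstruction, we show that the same force steers every state to an off-centre steady shock. The main proofs combine averaging with the method of moments; the quadratic case adapts the spectral and moment analysis used by Laheurte for the linearization at a shock.
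\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalized Burgers equations with a scalar force}

A force that is constant in space is the simplest one-dimensional substitute for the pressure gradient of an incompressible fluid. With no-slip conditions at both walls, it leads to the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\de_ty+\de_xf(y)&=\eps\de_x^2y+u(t), && t\in(0,T),\ x\in(0,1),\\
y(t,0)=y(t,1)&=0, && t\in(0,T),\\
y(0,x)&=y_0(x), && x\in(0,1).
\end{aligned}\right.
\end{equation}
Except in Section \ref{sec-shock}, the flux is
\begin{equation}\label{flux}
f(y)=|y|^{\gamma-1}y\ \text{ with }\gamma>1,\qquad\text{or}\qquad f(y)=|y|^\gamma\ \text{ with }\gamma>1,\ \gamma\ne2.
\end{equation}
We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_2$ for the $L^2$ norm, and we set
\[
p=\frac1{\gamma-1},\qquad U(t)=\int_0^tu(s)\dd s.
\]
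For $y_0\in L^\infty(0,1)$ and continuous $u$, system \eqref{sys} has a unique bounded weak solution in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$, and the comparison principle holds. These classical facts remain true for fluxes that also depend continuously on time. The function $y-U$ solves a transport-diffusion equation without source, with the value $-U$ at both endpoints. Hence
\begin{equation}\label{max}
\|y\|\le\|y_0\|+2\|U\|.
\end{equation}

The linearization of \eqref{sys} at rest is the heat equation with source $u(t)$. This source is even about $x=1/2$, so it misses all the odd modes. Infinitely many directions can therefore be reached only through the nonlinearity.

\subsection{The controllability problem}

We ask whether every $y_0\in L^\infty(0,1)$ can be brought to rest in any given time, and at what price when $\eps$ is small. By \eqref{max}, the size of the state is governed by $U$. We thus define the cost by
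\[
\cC(T,\eps):=\sup_{y_0\in L^\infty(0,1)}\ \inf\big\{\|U\|:\ u\in C([0,T]),\ y(T)=0\big\},
\]
with $\inf\emptyset=+\infty$. No bound is imposed on the initial data.

If $y$ solves \eqref{sys}, then
\begin{equation}\label{scale}
\tilde y(t,x)=\eps^{-p}y(t/\eps,x),\qquad \tilde U(t)=\eps^{-p}U(t/\eps)
\end{equation}
solve the same system with viscosity $1$ on $(0,\eps T)$. The vanishing viscosity problem is thus a quantitative form of the small-time problem.

\subsection{Control of the averaged system}

We first explain the mechanism formally. Let $P$ be a smooth $1$-periodic function with mean zero, and let $U$ be the sum of a fast oscillation $aP(nt)$ and a slow term with derivative $w$. Outside two thin boundary layers we expect $y\approx aP(nt)+\zeta$, where
\[
\de_t\zeta+\de_x\int_0^1f\big(\zeta+aP(s)\big)\dd s=\eps\de_x^2\zeta+w(t),\qquad \zeta(t,0)=\zeta(t,1)=0.
\]
At $\zeta=0$ this equation has the transport speed $\kappa a^{\gamma-1}$, where
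\begin{equation}\label{kappa}
\kappa:=\int_0^1f'(P(s))\dd s.
\end{equation}
A large speed flushes the initial datum out of the interval. A small nonzero speed already breaks the symmetry, so that $w$ acts on every mode.

For $f(y)=y^2$ one always has $\kappa=0$. For the fluxes \eqref{flux}, we can choose $P$ with
\[
\|P\|\le1,\qquad\kappa>0.
\]
Indeed, for the odd flux any nonzero $P$ gives $\kappa>0$. For the even flux, take the function equal to $1$ on $(0,1/3)$ and to $-1/2$ on $(1/3,1)$. It has mean zero and gives the value $\frac\gamma3(1-2^{2-\gamma})\ne0$ in \eqref{kappa}. It suffices to mollify it and, if needed, to change its sign. We fix such a $P$ from now on.

\subsection{Related problems}

With two boundary controls and no force, the viscous Burgers equation is not globally null-controllable in small time, as Guerrero and Imanuvilov showed \cite{GI}. Chapouly \cite{Cha} proved that it becomes so when the force $u(t)$ is added. Marbach \cite{M14} obtained the same conclusion with the force and only one boundary control, by analysing the boundary layer at the uncontrolled wall. Robin \cite{Rob} extended this result to the flux $|y|^{\gamma-1}y$ with $\gamma>3/2$, still with the force and one boundary control. His proof needs the boundary layer to dissipate, and the range $1<\gamma\le3/2$ was left open.

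With the force alone, Marbach \cite{M18} proved that the quadratic flux is not even locally null-controllable in small time by controls that are small in $L^2$. We know of no earlier global null-controllability result for \eqref{sys}. The use of nonlinear terms to recover lost directions is classical \cite{Cor}. Beauchard and Marbach \cite{BM} recovered infinitely many directions for parabolic equations with specially constructed nonlinearities.

Controllability in the vanishing viscosity limit goes back to Coron and Guerrero \cite{CG}, whose minimal times were recently determined by Koike and Laheurte \cite{KL}. Glass and Guerrero \cite{GG}, and then L\'eautaud \cite{Lea}, used two boundary controls to steer nonlinear equations to constant states with nonzero speed.

Our treatment of the quadratic flux builds on the work of Laheurte \cite{Lah} on the boundary control of the Burgers equation linearized at a steady shock. He conjugates and factorizes the operator to reach a constant potential, which gives the eigenfunctions explicitly. An elementary control removes the only slow mode. The other modes decay at a rate of order $1/\eps$, and this decay pays for the method of moments. He also notes that equal controls at the two endpoints act only on the even modes of a centred shock, and that this parity is lost when the shock is moved. We turn this loss of parity into a source of controllability. Section \ref{sec-spec} adapts his spectral analysis to the force $u(t)$, and Section \ref{sec-shock} gives a nonlinear version of his removal of the slow mode.

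Two further tools are borrowed. Changing a system by fast oscillations is the principle of vibrational control \cite{Mee}, and is also central in the method of Agrachev and Sarychev \cite{AS}. Iteration on shrinking time intervals comes from Lebeau and Robbiano \cite{LR}; see \cite{M26} for its nonlinear forms.

\subsection{Main results}

Throughout the paper, $m\ge0$ is an arbitrary fixed integer.

\begin{thm}\label{thm1}
Let $f$ be as in \eqref{flux}. There exist $c,C>0$ such that, for all $T,\eps\in(0,1]$,
\begin{equation}\label{cost}
c\,T^{-\frac1{\gamma-1}}\le\cC(T,\eps)\le C\,T^{-\frac1{\gamma-1}}.
\end{equation}
More precisely, for every $y_0\in L^\infty(0,1)$ there is $u\in C^m([0,T])$ such that the solution of \eqref{sys} satisfies $y(T)=0$, and
\[
\|U\|\le CT^{-\frac1{\gamma-1}},\qquad\|u\|_{C^m}\le e^{C/(\eps T)}.
\]
\end{thm}

\begin{remark}
With $\eps=1$ and a boundary control equal to zero, this extends Robin's theorem to every $\gamma>1$. The bounds that are uniform in $\eps$ concern $U$ and, by \eqref{max}, the state. We do not claim that $u$ itself stays bounded as $\eps\to0$.
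\end{remark}

Small data can be handled by small controls.

\begin{thm}\label{thm2}
Let $f$ be as in \eqref{flux}, $\eps=1$ and $0<\beta<1/\gamma$. There is $C_0>0$ such that, if $T\in(0,1]$ and $\|y_0\|\le e^{-C_0/T}$, then $y(T)=0$ for some $u\in C^m([0,T])$ with $\|u\|_{C^m}\le\|y_0\|^\beta$. The statement is false for $\beta>1/\gamma$.
\end{thm}

\begin{remark}
Together with \cite{M18}, this shows that $y^2$ is the only one of the fluxes $|y|^\gamma$ and $|y|^{\gamma-1}y$, $\gamma>1$, for which small-time local null-controllability fails.
\end{remark}

The force can also produce an arbitrary profile, up to a small error.

\begin{thm}\label{thm3}
Let $f$ be as in \eqref{flux}, $T,\eps\in(0,1]$ and $y_0\in L^\infty(0,1)$. Every continuous function on $[0,1]$ that vanishes at both endpoints is a uniform limit of final states $y(T)$ of \eqref{sys}, with controls in $C^m([0,T])$.
\end{thm}

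Section \ref{sec-spec} contains the linear analysis; the moment problem it leads to is solved in Appendix \ref{app}. The positive statements above are proved in Section \ref{sec-upper}. The lower bound in \eqref{cost} and the last assertion of Theorem \ref{thm2} are proved in Section \ref{sec-lower}. Section \ref{sec-shock} treats the quadratic flux, with a steady shock as target.

By \eqref{scale}, we may and do take $\eps=1$ in Sections \ref{sec-spec}--\ref{sec-lower}. Constants $C$ may change from line to line and depend on $f$, $P$, $m$, $\beta$ and the shock position $\sigma$.

\section{Spectral analysis of the linearized operators}\label{sec-spec}

Let $g>0$ satisfy $g''=k^2g$. We consider, with Dirichlet conditions, the operator
\[
\cL z=\de_x(bz)-\de_x^2z,\qquad b=-2g'/g,
\]
in the following two cases:
\begin{itemize}
\item[(D)] a constant drift: $g=e^{-kx}$ and $b=2k$, with $0<k\le1$;
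\item[(S)] a steady shock: $g=\cosh(k(x-\sigma))$ and $b=-2k\tanh(k(x-\sigma))$, with $\sigma\in(0,1)\setminus\{1/2\}$ fixed and $k\ge k_0(\sigma)$ large.
\end{itemize}
Set $D=\de_x-g'/g$ and $D^*=-\de_x-g'/g$. Direct computation gives
\begin{equation}\label{fact}
g\,\cL\,g^{-1}=DD^*,\qquad D^*D=-\de_x^2+k^2.
\end{equation}
This is the Darboux--Crum factorization \cite{Cru}, in the form used in \cite[Section 2]{Lah}. With Dirichlet conditions, $DD^*$ is self-adjoint and positive. Let $(\lambda_j,\varphi_j)$ be its eigenpairs, with $\|\varphi_j\|_2=1$. The force acts on the $j$-th mode through the coefficient
\[
\mu_j:=\int_0^1g\varphi_j\dd x.
\]

\begin{Lemma}\label{lem-spec}
The eigenvalues larger than $k^2$ are $\lambda_j=k^2+\omega_j^2$, $j\ge1$, where
\begin{equation}\label{gap}
\omega_1\ge\pi,\qquad\omega_{j+1}-\omega_j\ge\pi,
\end{equation}
and they satisfy $|\mu_j|\ge\min(k,1)/\lambda_j$. In case {\rm(D)} there is no other eigenvalue. In case {\rm(S)} there is exactly one other eigenvalue $\lambda_0\in(0,k^2]$, and we may take $\varphi_0>0$ in $(0,1)$, with $\mu_0\ge1/(2k)$.
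\end{Lemma}

\begin{proof}
\textbf{Step 1. The constant drift.} Here $DD^*=-\de_x^2+k^2$, so $\omega_j=j\pi$ and $\varphi_j=\sqrt2\sin(j\pi x)$. Since $1-e^{-k}\ge k/2$,
\[
\mu_j=\frac{\sqrt2\,j\pi}{\lambda_j}\big(1-(-1)^je^{-k}\big)\ge\frac k{\lambda_j}.
\]

\textbf{Step 2. Eigenvalues for the shock.} Let $H=D^*D$ with the boundary condition $Dv=0$, that is,
\[
v'(0)=-h_0v(0),\quad v'(1)=h_1v(1),\qquad h_0=k\tanh(k\sigma),\quad h_1=k\tanh(k(1-\sigma)).
\]
This operator is self-adjoint, and its kernel is spanned by $g$. For $\lambda>0$, the formulas $v=D^*\varphi/\sqrt\lambda$ and $\varphi=Dv/\sqrt\lambda$ exchange the normalized eigenfunctions of $H$ and of $DD^*$.

For $\omega>0$, the solution of $-v''=\omega^2v$ that meets the condition at $0$ is $\sin(\omega x-\arctan(\omega/h_0))$. It meets the condition at $1$ if and only if
\[
\Theta(\omega):=\omega-\arctan(\omega/h_0)-\arctan(\omega/h_1)\in\pi\mathbb Z.
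\]
For large $k$ we have $h_0,h_1>2$, so $0<\Theta'<1$. As $\Theta(0)=0$, we obtain \eqref{gap}, with $\omega_1>\pi$.

The quadratic form of $H-k^2$ is $\|v'\|_2^2-h_0v(0)^2-h_1v(1)^2$ on $H^1$. By comparison with the Neumann problem, its second eigenvalue is at most $\pi^2$, and is therefore not positive. Since $H^1_0$ has codimension two in $H^1$, its third eigenvalue is at least $\pi^2$. Thus $H$ has exactly two eigenvalues not exceeding $k^2$. The first is $0$, because $g>0$, and the second is $\lambda_0$.

The function $\varphi_0$ is the ground state of $DD^*$, so it has a constant sign. For every $\varphi\in H^1_0$,
\begin{equation}\label{sob}
\|\varphi\|\le\|\varphi'\|_2\le\|D^*\varphi\|_2+k\|\varphi\|_2.
\end{equation}
Hence $\|\varphi_0\|\le2k$, and $\mu_0\ge\int\varphi_0\ge1/\|\varphi_0\|\ge1/(2k)$.

\textbf{Step 3. Loss of parity for the shock.} Fix $j\ge1$ and drop the index. From $g''=k^2g$ and $v''=(k^2-\lambda)v$ we get
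\[
\lambda\,gDv=\lambda(gv'-g'v)=\big(2g'v'+(\lambda-2k^2)gv\big)'.
\]
Put $d_i=k^2-h_i^2=k^2/g(i)^2$ for $i=0,1$. Integrating and using the boundary conditions,
\begin{equation}\label{mu}
\lambda^{3/2}\mu=(\lambda-2d_1)g(1)v(1)-(\lambda-2d_0)g(0)v(0).
\end{equation}
The quantity $I=(v')^2+\omega^2v^2$ is constant in $x$. Integration gives $I\ge\omega^2\ge1$, and at the endpoints $I=(\lambda-d_i)v(i)^2$. For large $k$ we have $g(i)\ge2$, so $d_i\le\lambda/4$. The term of index $i$ in \eqref{mu} then has modulus between $\frac12g(i)\sqrt{I\lambda}$ and $g(i)\sqrt{I\lambda}$. Since $\sigma\ne1/2$, one of $g(0),g(1)$ is at least four times the other when $k$ is large. Therefore $\lambda^{3/2}|\mu|\ge\sqrt\lambda$.
\end{proof}

\begin{Lemma}\label{lem-lin}
In cases {\rm(D)} and {\rm(S)}, let $0<\tau\le\min(1,1/k)$ and $z_0\in L^\infty(0,1)$. There is $w\in C_c^\infty(0,\tau)$ with
\[
\|w\|_{C^m}\le\frac{e^{C/\tau}}{\min(k,1)}\|z_0\|
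\]
such that the solution of $\de_tz+\cL z=w(t)$, $z(0)=z_0$, vanishes at time $\tau$. The constant $C$ does not depend on $k$ or $\tau$.
\end{Lemma}

\begin{proof}
By \eqref{fact}, $\de_t(gz)+DD^*(gz)=gw$. Thus $z(\tau)=0$ if and only if, for every $j$,
\[
\int_0^\tau w(t)e^{\lambda_jt}\dd t=c_j:=-\frac1{\mu_j}\int_0^1gz_0\varphi_j\dd x.
\]
In case (D) we add the harmless condition given by $\lambda_0=c_0=0$. We have $\|g\|\le e^k$ and $k\le1/\tau$. Lemma \ref{lem-spec} then yields $|c_0|\le R$ and $|c_j|\le R\omega_j^2$ for $j\ge1$, with $R=e^{C/\tau}\|z_0\|/\min(k,1)$. Lemma \ref{lem-mom} provides $w$.
\end{proof}

\section{Proof of the upper bound on the cost}\label{sec-upper}

\subsection{Scheme of the proof}\label{sec-scheme}

The oscillations are used twice. A large one makes the state exponentially small. Small ones then allow the linear control of Lemma \ref{lem-lin} to reduce the state at a superlinear rate.

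\begin{Lemma}\label{lem-glob}
For every $C_0>0$ there is $C>0$ with the following property. For $\tau\in(0,1]$ and $y_0\in L^\infty(0,1)$, there is $u\in C_c^\infty(0,2\tau)$ such that
\[
\|y(2\tau)\|\le e^{-C_0/\tau},\qquad\|U\|\le C\tau^{-p},\qquad\|u\|_{C^m}\le e^{C/\tau}.
\]
\end{Lemma}

\begin{Lemma}\label{lem-loc}
Let $0<\beta<1/\gamma$. There exist $Q>1$ and $C_1>0$ with the following property. If $\tau\in(0,1]$ and $\|y_0\|\le\delta\le e^{-C_1/\tau}$, there is $u\in C_c^\infty(0,\tau)$ such that
\[
\|y(\tau)\|\le\delta^Q,\qquad\|u\|_{C^m}\le\delta^\beta.
\]
\end{Lemma}

We first deduce the theorems from these lemmas. For $l\ge0$, set
\[
\tau_l=T(1-Q^{-1})Q^{-l},\qquad\delta_l=\|y_0\|^{Q^l},\qquad C_0=\frac{C_1}{1-Q^{-1}}.
\]
Then $\sum_l\tau_l=T$, and $\|y_0\|\le e^{-C_0/T}$ implies $\delta_l\le e^{-C_1/\tau_l}$ for all $l$. We apply Lemma \ref{lem-loc} on consecutive intervals of lengths $\tau_l$. The controls are compactly supported and their $C^m$ norms are at most $\delta_l^\beta\to0$. Their concatenation is therefore in $C^m([0,T])$, and it vanishes with its first $m$ derivatives at both ends. Since $y$ is continuous with values in $L^2$ and $\delta_l\to0$, we have $y(T)=0$. This proves the positive part of Theorem \ref{thm2}.

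For a general $y_0$, take $\tau=T/3$. We apply Lemma \ref{lem-glob} on $(0,2\tau)$ and Theorem \ref{thm2} on $(2\tau,T)$, where the control has norm at most $1$. This gives the upper bounds of Theorem \ref{thm1} for $\eps=1$, and \eqref{scale} gives them for all $\eps\le1$.

\subsection{A quantitative averaging estimate}

Let $S(t)$ be the Dirichlet heat semigroup on $(0,1)$. The method of images gives, for $0<t\le1$,
\begin{equation}\label{heat}
\begin{gathered}
\|S(t)\de_xG\|\le C\min\big(t^{-1/2}\|G\|,\ t^{-3/4}\|G\|_2\big),\\
\|\de_tS(t)\de_xG\|\le Ct^{-3/2}\|G\|,\qquad\|\de_tS(t)G\|\le Ct^{-1}\|G\|.
\end{gathered}
\end{equation}
For $G$ bounded on $(0,\tau)\times(0,1)$, with $\tau\le1$, we put
\[
\cK G(t)=\int_0^tS(t-s)\de_xG(s)\dd s.
\]
Two consequences of \eqref{heat} will be used. First,
\begin{equation}\label{hold}
\|\cK G(t+h)-\cK G(t)\|\le C\sqrt h\,\|G\|.
\end{equation}
Second, for bounded functions $r,v,R$,
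\begin{equation}\label{gron}
r=-\cK(vr)+R\quad\Longrightarrow\quad\|r\|\le2e^{C\|v\|^2\tau}\|R\|.
\end{equation}
Indeed, for $C$ large, the map $r\mapsto\cK(vr)$ has norm at most $1/2$ for the weighted norm $\sup_te^{-C\|v\|^2t}\|r(t)\|$.

Given $\chi\in C_c^\infty((0,1);[0,1])$, $a>0$ and a real number $n\ge1$, we define
\begin{equation}\label{VF}
V(t)=a\chi(t/\tau)P(nt/\tau),\qquad F(t,z)=\int_0^1f\big(z+a\chi(t/\tau)P(s)\big)\dd s.
\end{equation}

\begin{Lemma}\label{lem-av}
Let $\tau\in(0,1]$, $N\in\mathbb N$, $w\in C([0,\tau])$ and $W(t)=\int_0^tw$. Let $E$ be bounded, and let $\zeta$ solve
\begin{equation}\label{av}
\de_t\zeta+\de_x\big(F(t,\zeta)+E\big)=\de_x^2\zeta+w(t),\qquad\zeta(t,0)=\zeta(t,1)=0,\qquad\zeta(0)=y_0.
\end{equation}
Assume that $\|y_0\|,\|\zeta\|,\|W\|\le a$, and put $M=a+a^\gamma+\|w\|+\|E\|$. Then the solution of \eqref{sys} with control $u=V'+w$ satisfies
\[
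\|y(\tau)-\zeta(\tau)\|\le Ce^{Ca^{2\gamma-2}\tau}\big(\|E\|+a^{\gamma-1}Mn^{-1/4}\big)+Can^{-N},
\]
where $C$ depends only on $f$, $P$, $\chi$ and $N$.
\end{Lemma}

\begin{proof}
\textbf{Step 1. The boundary layers.} The response of the Dirichlet heat equation to the source $V'$ is $V-B$, where $B$ solves the heat equation with $B(0)=0$ and the value $V$ at both endpoints. Thus $\|B\|\le a$, and
\[
B(t,x)=\sum_{j\text{ odd}}\frac4{j\pi}B_j(t)\sin(j\pi x),\qquad B_j(t)=j^2\pi^2\int_0^te^{-j^2\pi^2(t-s)}V(s)\dd s.
\]
Since $P$ has mean zero, $|\int_0^tV|\le Ca/n$. One integration by parts, together with $|B_j|\le a$, gives $|B_j|\le Ca\min(1,j^2/n)$. By Parseval's identity,
\begin{equation}\label{B1}
\sup_t\|B(t)\|_2\le Can^{-1/4}.
\end{equation}
At the final time,
\[
B_j(\tau)=aj^2\pi^2\tau\int_0^1e^{-j^2\pi^2\tau(1-s)}\chi(s)P(ns)\dd s.
\]
The function $P$ has periodic primitives of every order, and $\chi$ vanishes near $0$ and $1$. After $N$ integrations by parts we find $|B_j(\tau)|\le Can^{-N}j^2\tau e^{-j^2\tau/C}$. Since $\sum_jj\tau e^{-j^2\tau/C}$ is bounded for $\tau\le1$,
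\begin{equation}\label{B2}
\|B(\tau)\|\le Can^{-N}.
\end{equation}

\textbf{Step 2. The oscillating part of the flux.} We claim that
\begin{equation}\label{osc}
\big\|\cK\big(f(\zeta+V)-F(t,\zeta)\big)\big\|\le Ca^{\gamma-1}Mn^{-1/2}.
\end{equation}
Let $h=\tau/n$. The argument of $\cK$ equals $G(t,x,t/h)$, where
\[
G(t,x,s)=f\big(\zeta(t,x)+a\chi(t/\tau)P(s)\big)-F(t,\zeta(t,x)).
\]
This function is bounded by $Ca^\gamma$, and is $1$-periodic with mean zero in $s$. It vanishes for $t\le t_0:=\tau\min\operatorname{supp}\chi$.

Duhamel's formula reads $\zeta=S(t)y_0+\cK(xw-F(t,\zeta)-E)$. By \eqref{heat} and \eqref{hold}, $\zeta$ varies by at most $CMn^{-1/2}$ on any subinterval of $[t_0,\tau]$ of length $h$. The same is true of $a\chi(t/\tau)$. On such an interval, $G(\cdot,x,s)$ therefore varies by at most $Ca^{\gamma-1}Mn^{-1/2}$.

To estimate $\cK$ at a time $t>t_0$, cut $(t_0,t)$ into the intervals $(t-(l+1)h,t-lh)$, $l\ge0$, and one incomplete interval. The incomplete interval and the one with $l=0$ contribute at most $Ca^\gamma\sqrt h$. On each other interval, freeze the first argument of $G$. The total error is at most $Ca^{\gamma-1}Mn^{-1/2}\int_0^1s^{-1/2}\dd s$. Next freeze the operator $S(t-s)\de_x$. By \eqref{heat}, the total error is at most
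\[
Ca^\gamma\sum_{l\ge1}h^2(lh)^{-3/2}\le Ca^\gamma\sqrt h.
\]
The remaining integrals vanish, because $G$ has mean zero. This proves \eqref{osc}.

\textbf{Step 3. Conclusion.} The function $r=y-\zeta-(V-B)$ satisfies
\begin{align*}
r={}&-\cK\big(f(y)-f(y-r)\big)-\cK\big(f(\zeta+V-B)-f(\zeta+V)\big)\\
&-\cK\big(f(\zeta+V)-F(t,\zeta)\big)+\cK E.
\end{align*}
By \eqref{max}, all arguments of $f$ lie in $[-5a,5a]$, where $f$ has Lipschitz constant $Ca^{\gamma-1}$. The second term is at most $Ca^\gamma n^{-1/4}$ by \eqref{heat} and \eqref{B1}. The third is bounded by \eqref{osc}, and the fourth by $C\|E\|$. We apply \eqref{gron}. As $y(\tau)-\zeta(\tau)=r(\tau)-B(\tau)$, estimate \eqref{B2} finishes the proof.
\end{proof}

In the next two subsections we fix a cutoff $\chi$ equal to $1$ on $[1/4,3/4]$.

\subsection{Dissipation of large data. Proof of Lemma \ref{lem-glob}}

On $(0,\tau)$ we take $u=0$. Since $p\gamma=p+1$, the function $K(1+x)t^{-p}$ is a supersolution as soon as $\gamma K^{\gamma-1}\ge2p$. It exceeds $\|y_0\|$ for small $t$, so it bounds $y$ from above. A lower bound follows from the symmetry $y\mapsto-y$ for the odd flux, and $y(x)\mapsto-y(1-x)$ for the even flux. Hence $\|y(\tau)\|\le2K\tau^{-p}$, whatever the initial datum.

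We now restart time at $0$ from this state. Let $a=A\tau^{-p}$, with $A\ge2K$ to be chosen, and let $\zeta$ solve \eqref{av} with $w=E=0$. Then
\[
\de_t\zeta+v\,\de_x\zeta=\de_x^2\zeta,\qquad v=\de_zF(t,\zeta).
\]
In particular $\|\zeta(t)\|$ is nonincreasing, and $\|\zeta\|\le2Ka/A$. For $A$ large and $t\in[\tau/4,3\tau/4]$, the continuity of $f'$ gives
\[
v=a^{\gamma-1}\int_0^1f'\big(\zeta/a+P(s)\big)\dd s\ge2k,\qquad k:=\frac{\kappa A^{\gamma-1}}{4\tau}.
\]
On this time interval, $a\exp(kx-k^2(t-\tau/4))$ is a supersolution of the linear equation above, so it bounds $\pm\zeta$. Writing $\ell=\kappa A^{\gamma-1}/4$, we get
\[
\|\zeta(\tau)\|\le ae^{k-k^2\tau/2}=A\tau^{-p}e^{-(\ell^2/2-\ell)/\tau}.
\]
We fix $A$, independently of $\tau\le1$, so that this is at most $\frac12e^{-C_0/\tau}$.

Since $a^{2\gamma-2}\tau=A^{2\gamma-2}/\tau$, Lemma \ref{lem-av} with $N=1$ gives $\|y(\tau)-\zeta(\tau)\|\le e^{C/\tau}n^{-1/4}$ for the control $u=V'$. This is at most $\frac12e^{-C_0/\tau}$ if $n=e^{C'/\tau}$ with $C'$ large. Finally $\|U\|\le a$ and $\|u\|_{C^m}\le Ca(n/\tau)^{m+1}\le e^{C/\tau}$. \qed

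\subsection{Control of all the modes. Proof of Lemma \ref{lem-loc}}

We may assume $\delta>0$. Let $\alpha=\min(1,\gamma-1)$, and choose $\nu\in(0,1)$ such that
\begin{equation}\label{nu}
\frac{1-\nu}\gamma-8\nu(m+1)>\beta.
\end{equation}
Fix an integer $N\ge1/(4\nu)$, and set
\[
a=\delta^{(1-\nu)/\gamma},\qquad n=\delta^{-8\nu},\qquad k=\tfrac12\kappa a^{\gamma-1}.
\]
The constants $C$ below do not depend on $C_1$. By taking $C_1$ large, we can thus absorb each factor $e^{C/\tau}$ into any fixed positive power of $\delta$. We may also assume $a,k\le1$.

By homogeneity, $\de_zF(t,0)=2k\chi(t/\tau)^{\gamma-1}$. Let $\zeta$ solve the linear Dirichlet problem
\[
\de_t\zeta+\de_zF(t,0)\,\de_x\zeta=\de_x^2\zeta+w(t),\qquad\zeta(0)=y_0,
\]
with $w$ supported in $(\tau/4,3\tau/4)$. Then $\|\zeta(\tau/4)\|\le\delta$. On $(\tau/4,3\tau/4)$ we are in case (D), and we choose $w$ by Lemma \ref{lem-lin}. Thus $\zeta(t)=0$ for $t\ge3\tau/4$. Since $\delta/a^{\gamma-1}=a\delta^\nu$, the bound on $w$ and the maximum principle give
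\[
\|w\|_{C^m}+\|\zeta\|\le e^{C/\tau}a\delta^\nu\le a.
\]

The function $\zeta$ solves \eqref{av} with
\[
E=F(t,0)+\de_zF(t,0)\zeta-F(t,\zeta),
\]
because $F(t,0)$ does not depend on $x$. On $[-2a,2a]$, the derivative $f'$ is $\alpha$-H\"older with constant $Ca^{\gamma-1-\alpha}$. Hence
\[
\|E\|\le Ca^{\gamma-1-\alpha}\|\zeta\|^{1+\alpha}\le e^{C/\tau}a^\gamma\delta^{\nu(1+\alpha)}=e^{C/\tau}\delta^{1+\alpha\nu},
\]
and $M\le Ca$. Moreover $a^\gamma n^{-1/4}=\delta^{1+\nu}$ and $an^{-N}\le\delta^2$. For $u=V'+w$, Lemma \ref{lem-av} now yields
\[
\|y(\tau)\|\le e^{C/\tau}\delta^{1+\alpha\nu}\le\delta^Q,\qquad Q:=1+\frac{\alpha\nu}2.
\]
Finally $\|u\|_{C^m}\le Ca(n/\tau)^{m+1}$, which is at most $\delta^\beta$ by \eqref{nu}. \qed

\subsection{Reaching other states. Proof of Theorem \ref{thm3}}

By Theorem \ref{thm1}, we can bring the state to rest and wait. It is therefore enough to approximate a given $y_1\in C_c^\infty(0,1)$ from rest, in an arbitrarily short time. We extend $y_1$ by zero, and choose $\eta>0$ such that $y_1=0$ on $(-\infty,\eta]$.

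Let $a$ be large and $c=\kappa a^{\gamma-1}$. Take $\tau=1/c+2h$ with $h$ small, and $\chi$ such that $\chi(t/\tau)=1$ on $[h,\tau-h]$. Put $s=c(t-h)$ and $W=-y_1(1-s)$. Let $\zeta$ solve \eqref{av} with $y_0=0$, $E=0$ and $w=\de_tW$. Then $\zeta=0$ for $t\le h$, and $\|\zeta\|\le2\|y_1\|$.

For $s\in[0,1]$, the difference $d=\zeta-W-y_1(x+1-s)$ solves
\[
\de_sd+v\,\de_xd-c^{-1}\de_x^2d=(1-v)\,y_1'(x+1-s)+c^{-1}y_1''(x+1-s),
\]
where $v=\de_zF(t,\zeta)/c$ tends to $1$ uniformly as $a\to\infty$. The right-hand side is thus bounded by some $e_a\to0$. The function $d$ vanishes at $s=0$ and at $x=0$. At $x=1$ it equals $y_1(1-s)$, which is zero for $s\ge1-\eta$. Once $v\ge1/2$, comparison gives
\[
|d|\le e_as+\|y_1\|\exp\Big(-\frac c4(1-x)-\frac c{16}(s-1+\eta)\Big).
\]
Taking $s=1$, we see that $\|\zeta(\tau-h)-y_1\|\to0$ as $a\to\infty$, independently of $h$. By \eqref{heat},
\[
\|\zeta(\tau)-y_1\|\le\|\zeta(\tau-h)-y_1\|+\|S(h)y_1-y_1\|+Ca^\gamma\sqrt h.
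\]
We choose $a$ large, then $h$ small, and finally $n$ large in Lemma \ref{lem-av} with $N=1$. \qed

\section{Proof of the lower bound on the cost}\label{sec-lower}

The force has no direct effect on the mode $\psi(x)=\sin(2\pi x)$:
\[
\Big(\frac{\mathrm d}{\mathrm dt}+4\pi^2\Big)\int_0^1y\psi\dd x=\int_0^1f(y)\psi'\dd x.
\]
Let $y_0=A\psi$ with $A>0$, and suppose that $y(T)=0$ for some $T\le1$. Since $\int|\psi'|=4$, integration in time and \eqref{max} give
\begin{equation}\label{low}
A\le8e^{4\pi^2}T\,(A+2\|U\|)^\gamma.
\end{equation}
Choose $A=(16\cdot3^\gamma e^{4\pi^2}T)^{-p}$. Then \eqref{low} is incompatible with $\|U\|\le A$. This proves the lower bound in \eqref{cost} for $\eps=1$, and by \eqref{scale} for all $\eps\le1$.

If instead $T$ is fixed and $A\to0$, then \eqref{low} forces $\|u\|\ge\|U\|\ge cA^{1/\gamma}$ for some $c>0$. This proves the last assertion of Theorem \ref{thm2}.

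\section{The case of the quadratic flux}\label{sec-shock}

\subsection{Setting and statement of the result}

For $f(y)=y^2/2$, oscillations create no drift. The symmetry can instead be broken by the target. For $\sigma\in(0,1)$, consider the steady viscous shock
\[
Y_\sigma^\eps(x)=-\tanh\Big(\frac{x-\sigma}{2\eps}\Big)
\]
and the system
\begin{equation}\label{sys2}
\left\{\begin{aligned}
&\de_ty+y\de_xy=\eps\de_x^2y+u(t),\\
&y(t,0)=Y_\sigma^\eps(0),\qquad y(t,1)=Y_\sigma^\eps(1),\qquad y(0)=y_0.
\end{aligned}\right.
\end{equation}
The boundary values are fixed, so $u$ is again the only control.

\begin{thm}\label{thm4}
Let $\sigma\in(0,1)\setminus\{1/2\}$. There exist $T_0,\eps_0>0$ with the following property. For all $\eps\in(0,\eps_0]$, $T\ge T_0$ and $y_0\in L^\infty(0,1)$, there is $u\in C^m([0,T])$ with $\|u\|_{L^1(0,T)}\le4$ such that the solution of \eqref{sys2} satisfies $y(T)=Y_\sigma^\eps$.
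\end{thm}

\begin{remark}
We do not determine the best $T_0$. The proof does not cover $\sigma=1/2$, where half of the coefficients $\mu_j$ vanish.
\end{remark}

We rescale by \eqref{scale} with $p=1$, and put $k=1/(2\eps)$. The viscosity becomes $1$ and the target becomes the profile $b$ of case (S). We must reach $b$ in a time $C/k$, with a control of $L^1$ norm at most $8k$. Estimate \eqref{max} now reads
\begin{equation}\label{max2}
\|y\|\le\max(\|y_0\|,2k)+2\|U\|.
\end{equation}

\subsection{Step 1: Removing the slow mode}

We first take $u=0$ during a time $1/k$. Comparison with $2k+(1+x)/t$ and with $-2k-(2-x)/t$ shows that the resulting state $y_*$ satisfies $\|y_*\|\le4k$.

For $y\in L^2(0,1)$, let $\Phi[y]$ be the positive multiple of $\exp(-\frac12\int_0^xy)$ such that $\int\Phi[y]g=\int g$. This is the Cole--Hopf transform, and it satisfies
\begin{equation}\label{CH}
D\Phi[y]=-\tfrac12(y-b)\Phi[y].
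\end{equation}
The nonlinear counterpart of the slow mode is
\[
J(y)=\int_0^1(y-b)\,\Phi[y]\,\varphi_0\dd x.
\]
This functional is continuous on $L^2$. As $\|b\|\le2k$ and $\varphi_0>0$, we have $J(y_*-7k)<0<J(y_*+7k)$.

Starting from $y_*$, apply the control $\theta\rho_h$, where $\rho_h\in C_c^\infty(0,h)$ is nonnegative with integral $1$. By \eqref{max2}, \eqref{heat} and Duhamel's formula for $y-b$, the state at time $h$ tends to $y_*+\theta$ in $L^2$ as $h\to0$. Fix $h\le1/k$ so small that the two signs above persist for $\theta=\pm7k$. The state depends continuously on $\theta$, by \eqref{gron}. Hence some $\theta\in(-7k,7k)$ leads to a state with $J=0$. By \eqref{max2}, this state is bounded by $18k$.

\subsection{Step 2: Dissipation of the other modes}

We restart time from this state and take $u=0$. The bound $\|y\|\le18k$ persists, so $\Phi=\Phi[y(t)]$ satisfies $e^{-9k}\le\Phi\le e^{9k}$.

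The Cole--Hopf computation gives $\de_t\Phi-\de_x^2\Phi+k^2\Phi=\ell(t)\Phi$ for some scalar function $\ell$. By \eqref{CH}, $\Phi$ satisfies the boundary conditions of the operator $H$ from the proof of Lemma \ref{lem-spec}. Pairing with $g\in\ker H$ and using the normalization of $\Phi$, we find $\ell=0$. Thus $\de_t\Phi+H\Phi=0$, and the correspondence between eigenfunctions gives
\[
D\Phi(t)=\sum_{j\ge0}e^{-\lambda_jt}\langle D\Phi(0),\varphi_j\rangle\varphi_j.
\]
The term $j=0$ vanishes by Step 1, and $\lambda_j>k^2$ for $j\ge1$. For $t\ge k^{-2}$, estimate \eqref{sob} therefore yields $\|D\Phi(t)\|\le2ke^{-k^2t}\|D\Phi(0)\|_2$. By \eqref{CH},
\begin{equation}\label{dec}
\|y(t)-b\|\le40k^2e^{18k-k^2t}.
\end{equation}

\subsection{Step 3: Reaching the shock exactly}

The difference $z=y-b$ solves $\de_tz+\cL z+\de_x(z^2/2)=u$ with homogeneous Dirichlet conditions. Suppose that $\tau\le1/k$ and $\|z(0)\|\le\delta\le e^{-C_1/\tau}$, with $C_1$ large.

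Let $u=w$ be the control of Lemma \ref{lem-lin} for the datum $z(0)$, and let $\zeta$ be the corresponding linear solution, so that $\zeta(\tau)=0$. Since $k^2\tau\le1/\tau$, estimate \eqref{gron} gives
\[
\|w\|_{C^m}+\|\zeta\|\le e^{C/\tau}\delta\le\delta^{1/2}.
\]
By \eqref{max2} we have $\|z\|\le Ck$. Moreover,
\[
z-\zeta=-\cK\Big(\big(b+\tfrac12(z+\zeta)\big)(z-\zeta)\Big)-\tfrac12\cK(\zeta^2).
\]
A second use of \eqref{gron} gives $\|z(\tau)\|\le e^{C/\tau}\delta^2\le\delta^{3/2}$.

This is the conclusion of Lemma \ref{lem-loc} for $z$, with $Q=3/2$ and $\beta=1/2$. The iteration of Section \ref{sec-scheme} then steers any state with $\|y-b\|\le e^{-3C_1k}$ exactly to $b$ in time $1/k$, with a control bounded by $1$. By \eqref{dec}, Step 2 produces such a state in a time $C/k$.

The total time is at most $C/k$, and the total $L^1$ norm of the control is at most $7k+1/k\le8k$. Afterwards we take $u=0$. This proves Theorem \ref{thm4}. \qed

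\appendix

\section{Solution of the moment problem}\label{app}

We use a known bound on bi-orthogonal families. It goes back to Fattorini and Russell \cite{FR}, and the uniform version below follows from \cite[Theorem 2.4]{CMV}. There is an absolute constant $C$ such that, for every sequence satisfying \eqref{gap} and every $\tau\in(0,1]$, there are functions $q_j\in L^2(0,\tau/2)$ with
\begin{equation}\label{bio}
\int_0^{\tau/2}q_j(t)e^{\omega_l^2t}\dd t=\delta_{jl},\qquad\|q_j\|_2\le e^{C/\tau-\omega_j^2\tau/8},\qquad j,l\ge1.
\end{equation}

\begin{Lemma}\label{lem-mom}
Let $\tau\in(0,1]$, $0<k\le1/\tau$ and $0\le\lambda_0\le k^2$. For $j\ge1$, let $\lambda_j=k^2+\omega_j^2$, where $(\omega_j)$ satisfies \eqref{gap}. If $|c_0|\le1$ and $|c_j|\le\omega_j^2$ for $j\ge1$, there is $w\in C_c^\infty(0,\tau)$ such that
\[
\int_0^\tau w(t)e^{\lambda_jt}\dd t=c_j\quad(j\ge0),\qquad\|w\|_{C^m}\le e^{C/\tau},
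\]
where $C$ depends only on $m$.
\end{Lemma}

\begin{proof}
As in \cite{Lah}, we treat the index $0$ with an elementary control, and insert a linear factor so that the rest of the control leaves that mode unchanged.

Write $\hat v(\lambda)=\int v(t)e^{\lambda t}\dd t$. Let $\rho\in C_c^\infty(0,\tau/2)$ be a rescaling of a fixed nonnegative function of integral $1$. Then $\hat\rho(\lambda)\ge1$ for $\lambda\ge0$. Extend the $q_j$ by zero, and define
\[
v(t)=\sum_{j\ge1}\frac1{\lambda_0-\lambda_j}\Big(\frac{c_j}{\hat\rho(\lambda_j)}-\frac{c_0}{\hat\rho(\lambda_0)}\Big)e^{-k^2t}q_j(t),\qquad
w=\frac{c_0}{\hat\rho(\lambda_0)}\rho+(\rho'+\lambda_0\rho)*v.
\]
Since $\lambda_j-\lambda_0\ge\omega_j^2$, the coefficients of the series are bounded by $2$. By \eqref{bio} and $\omega_j\ge j\pi$, we get $\|v\|_2\le e^{C/\tau}$. Hence $w\in C_c^\infty(0,\tau)$, and $\|w\|_{C^m}\le e^{C/\tau}$ because $\lambda_0\le\tau^{-2}$. Finally,
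\[
\hat w(\lambda)=\hat\rho(\lambda)\Big(\frac{c_0}{\hat\rho(\lambda_0)}+(\lambda_0-\lambda)\hat v(\lambda)\Big).
\]
By \eqref{bio}, this equals $c_j$ at $\lambda=\lambda_j$ for every $j\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005).

\bibitem{BM} K. Beauchard and F. Marbach, \emph{Unexpected quadratic behaviors for the small-time local null controllability of scalar-input parabolic equations}, J. Math. Pures Appl. 136 (2020).

\bibitem{CMV} P. Cannarsa, P. Martinez and J. Vancostenoble, \emph{The cost of controlling weakly degenerate parabolic equations by boundary controls}, Math. Control Relat. Fields 7 (2017).

\bibitem{Cha} M. Chapouly, \emph{Global controllability of nonviscous and viscous Burgers-type equations}, SIAM J. Control Optim. 48 (2009).

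\bibitem{Cor} J.-M. Coron, \emph{Control and Nonlinearity}, Math. Surveys Monogr. 136, Amer. Math. Soc., 2007.

\bibitem{CG} J.-M. Coron and S. Guerrero, \emph{Singular optimal control: a linear 1-D parabolic-hyperbolic example}, Asymptot. Anal. 44 (2005).

\bibitem{Cru} M. M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford 6 (1955).

\bibitem{FR} H. O. Fattorini and D. L. Russell, \emph{Uniform bounds on biorthogonal functions for real exponentials with an application to the control theory of parabolic equations}, Quart. Appl. Math. 32 (1974).

\bibitem{GG} O. Glass and S. Guerrero, \emph{On the uniform controllability of the Burgers equation}, SIAM J. Control Optim. 46 (2007).

\bibitem{GI} S. Guerrero and O. Yu. Imanuvilov, \emph{Remarks on global controllability for the Burgers equation with two control forces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).

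\bibitem{KL} K. Koike and V. Laheurte, \emph{Uniform null-controllability times for the Coron--Guerrero problems are $2$ and $2+2\sqrt2$}, arXiv:2609.35355.

\bibitem{Lah} V. Laheurte, \emph{Cost of controllability of the Burgers' equation linearized at a steady shock in the vanishing viscosity limit}, arXiv:2411.12267.

\bibitem{Lea} M. L\'eautaud, \emph{Uniform controllability of scalar conservation laws in the vanishing viscosity limit}, SIAM J. Control Optim. 50 (2012).

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995).

\bibitem{M14} F. Marbach, \emph{Small time global null controllability for a viscous Burgers' equation despite the presence of a boundary layer}, J. Math. Pures Appl. 102 (2014); arXiv:1301.2987.

\bibitem{M18} F. Marbach, \emph{An obstruction to small-time local null controllability for a viscous Burgers' equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

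\bibitem{M26} F. Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem{Mee} S. M. Meerkov, \emph{Principle of vibrational control: theory and applications}, IEEE Trans. Automat. Control 25 (1980).

\bibitem{Rob} R. Robin, \emph{Small-time global null controllability of generalized Burgers' equations}, ESAIM Control Optim. Calc. Var. 29 (2023); arXiv:2206.05931.

\end{thebibliography}

\end{document}
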